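\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Small geometric partitions: the flag partition is not optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{discrete partitioning problem} of Goyal, Rademacher and Vempala asks for the least number $N$ of product sets that partition $(\FF_qP^n)^n$, when the factors of each part must lie in a common hyperplane. They gave a partition with about $q^{\binom{n+1}{2}}$ parts and conjectured that it is asymptotically optimal. They proved this for $n=2$ and for partitions whose factors are almost-flats.

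We disprove the conjecture for every $n\ge3$, and we prove a lower bound that needs no assumption on the factors. For all $q$ and $n$,
\[
C^{-n}\,q^{\binom{n+1}{2}-\floor{n/2}}\;\le\;N\;\le\;C^{n}\,q^{\binom{n+1}{2}-\floor{n/3}/21},
\]
where $C$ is an absolute constant. Thus for large $q$ the conjectured exponent is too big by $\Theta(n)$. If a small constant fraction of the tuples may be assigned a wrong hyperplane, the exponent in our lower bound is exact. The conjectured bound does hold when each factor is a flat with at most $0.49q$ flats removed, and it fails when $q+1$ flats may be removed. As an application, the randomized query complexity of the discrete span problem is $\Theta(qn^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\PP^n=\FF_qP^n$ for the projective space of dimension $n$ over $\FF_q$. A \emph{box} is a product set $A_1\times\dots\times A_k$, and the $A_i$ are its \emph{factors}. Our subject is the following question of Goyal, Rademacher and Vempala~\cite{GRV}.

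\paragraph{Discrete partitioning problem (DPP).}
Let $1\le k\le n$. Call a box in $(\PP^n)^k$ \emph{thin} if it is contained in $L^k$ for some $(k-1)$-flat $L$. Determine $N(n,k)$, the least number of thin boxes that partition $(\PP^n)^k$. The main case is $k=n$.

\medskip
DPP comes from a finite field model of sampling from a convex body. In that model, partitions into thin boxes are produced by algorithms for the next problem.

\paragraph{Discrete span problem (DSPAN).}
An algorithm has to output a hyperplane through $n$ hidden points $v_1,\dots,v_n\in\PP^n$. It may query any hyperplane $x$. It is then told the first index $i$ with $v_i\notin x$, or that there is no such index.

\medskip
A natural partition reveals the first point, then a line through the first two points, then a plane through the first three, and so on. We call it the \emph{flag partition}. Its size is $|\PP^n|\,|\PP^{n-1}|\cdots|\PP^{n-k+1}|$. For fixed $k$ this is $(1+O(1/q))\,q^{e(n,k)}$, where
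\[
e(n,k):=kn-\binom k2,\qquad\text{so that}\qquad e(n,n)=\binom{n+1}2 .
\]
This construction is from~\cite{GRV}, where it is conjectured to be asymptotically optimal. Two results there support the conjecture. The first is $N(2,2)=\Theta(q^3)$. The second concerns partitions of $(\PP^n)^n$ into thin boxes whose factors are \emph{almost-flats}, that is, flats with at most one smaller flat removed. Such a partition has at least
\begin{equation}\label{eq:GRV}
q^{\binom{n+1}2}\left(1-\frac1q\Bigl(\frac{q+1}{q-2}\Bigr)^{n}\right)
\end{equation}
parts \cite[Theorem 1.3]{GRV}. For arbitrary partitions and $n\ge3$, the lower bound given in~\cite{GRV} is $\Omega(q^n)$.

\subsection{Related work}

Vempala~\cite{Vempala} recently carried out the continuous programme proposed in~\cite{GRV}. He proved a lower bound of $\exp(\Omega(n^2/\log n))$ on the size of the relevant partitions of Gaussian space into products of convex sets. From it he deduced that sampling needs $\Omega(n^2/\log^2n)$ membership queries. That result is about real space, and its proof uses the convexity of the factors.

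Over finite fields, communication lower bounds of order $n^2\log q$ are known for matrix rank and related problems; see Li, Sun, Wang and Woodruff~\cite{LSWW} and Sherstov and Storozhenko~\cite{SS}. Chen and Grossman~\cite{CG} prove a lower bound for rank over $\FF_2$ in a broadcast model where each player holds one row. They compare uniform rows with rows from a random subspace, and our lower bound makes a similar comparison. Results of this type correspond to partition sizes $q^{\Omega(n^2)}$. What is new in our lower bound is the precise exponent.

On the side of constructions, Leader, Mili\'cevi\'c and Tan~\cite{LMT} showed that the natural partition in the Graham--Pollak problem for hypergraphs can be beaten by a constant factor. Our construction saves a power of $q$, and it borrows two ideas. One is the reuse of products in Karatsuba multiplication~\cite{KO}. The other is the theorem of Bir\'o, Howard, Keller, Trotter and Young~\cite{BHKTY} that the nonempty subsets of an $r$-set can be partitioned into intervals whose top sets have size at least $r/2$. Lemma~\ref{lem:words} is an explicit partition of this kind, and we include its proof.

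\subsection{Our results}

Throughout, $C$ denotes a sufficiently large absolute constant, $q$ is any prime power, and $1\le k\le n$.

\begin{theorem}[arbitrary partitions]\label{thm:main}
We have
\[
C^{-k}\,q^{e(n,k)-\floor{k/2}}\;\le\;N(n,k)\;\le\;C^{k}\,q^{e(n,k)-\floor{k/3}/21}.
\]
\end{theorem}

So for every fixed $n\ge3$ the flag partition of $(\PP^n)^n$ is too large by a power of $q$. More precisely, there is an absolute $q_0$ such that
\[
q^{\binom{n+1}2-n}\le N(n,n)\le q^{\binom{n+1}2-n/110}\qquad(q\ge q_0,\ n\ge3).
\]
The theorem also shows that the leading term of the conjectured exponent is right: $N(n,n)=q^{n^2/2+O(n)}$ over every finite field. We do not determine the coefficient of the linear term. For instance, $N(3,3)$ is only placed between $\Omega(q^5)$ and $O(q^{6-1/21})$.

We do determine the exponent for the version with errors, which is the one arising from Monte Carlo algorithms and is left aside in~\cite{GRV}. A \emph{labelled partition} of $(\PP^n)^k$ is a partition into boxes $A$, each carrying a $(k-1)$-flat $L_A$. Its \emph{error} is the fraction of tuples outside $\bigcup_A(A\cap L_A^k)$. Let $N_\eta(n,k)$ be the least size of a labelled partition with error at most $\eta$. Thus $N_0=N$.

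\begin{theorem}[partitions with errors]\label{thm:error}
For $0<\eta\le1/4$,
\[
C^{-k}\,q^{e(n,k)-\floor{k/2}}\;\le\;N_\eta(n,k)\;\le\;(Ck^2/\eta)^{k/2}\,q^{e(n,k)-\floor{k/2}}.
\]
In particular, $N_\eta(n,n)=\Theta(q^{\lceil n^2/2\rceil})$ for fixed $n$ and $\eta$.
\end{theorem}

Call a set \emph{$h$-structured} if it has the form $G\setminus(G_1\cup\dots\cup G_h)$ for flats $G,G_1,\dots,G_h$, some of which may be empty. Almost-flats are the case $h=1$. Extending \eqref{eq:GRV} to larger $h$ was left open in~\cite{GRV}. We find how far it extends, up to a factor of about two in $h$.

\begin{theorem}[structured partitions]\label{thm:structured}
Consider partitions of $(\PP^n)^k$ into thin boxes.
\begin{enumerate}
\item[(a)] Let $0<\gamma\le1/2$ and $q\ge16/\gamma^2$. If every factor contains at least a $\frac12+\gamma$ fraction of its span, then the number of parts is at least
\[
\Bigl(1-\frac1{\gamma q}\Bigr)q^{e(n,k)}.
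\]
This applies whenever all factors are $h$-structured with $h\le(\frac12-\gamma)q$.
\item[(b)] There is a partition with at most $2^{k^2}C^kq^{e(n,k)-\floor{k/3}/21}$ parts in which all factors are $(q+1)$-structured.
\end{enumerate}
\end{theorem}

Unlike \eqref{eq:GRV}, the bound in (a) does not deteriorate as $n$ grows.

Finally, DSPAN can be solved deterministically with $O(qn^2)$ queries~\cite{GRV}. This is optimal for all $q$ and $n$, even with randomization.

\begin{theorem}\label{thm:dspan}
A randomized algorithm that solves DSPAN with probability at least $3/4$ on every input makes at least $qn^2/C$ queries in the worst case.
\end{theorem}

\subsection{Techniques}

For the upper bound, the main task is to partition the non-collinear triples of a plane into far fewer than $q^3$ boxes. We group the lines through a fixed point into bundles. Triples that do not lie in a single bundle are cheap to handle. Inside a bundle we fix three concurrent lines, and non-collinearity becomes the condition $x+y\ne z$. The obvious partition of this set has $q^2$ boxes, and we improve it to $O(q^{13/7})$ (Lemma~\ref{lem:group}). To do so we write $x$ and $y$ in binary digits and tile the set $\{(x,y):x+y\ne z\}$ by rectangles, separately for each $z$. The tilings are chosen so that together they use few distinct rectangles.

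For the lower bounds we keep the outline of~\cite{GRV}: large thin boxes are rich in dependent tuples, and dependent tuples are rare. The difference is that we count linear relations instead of dependent tuples. By duality this is a count of linear functionals, and its average over a box is a sum of nonnegative products. A second moment estimate then applies to arbitrary factors (Lemma~\ref{lem:functionals}).

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:three} gives the counterexample for $k=3$, and Section~\ref{sec:small} derives all the upper bounds. Sections~\ref{sec:lower} and~\ref{sec:structured} prove the lower bounds for arbitrary and for structured partitions. Section~\ref{sec:dspan} treats DSPAN.

\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$ and $a^+=\max(a,0)$. In the proofs, constants hidden by $O(\cdot)$ are absolute. A \emph{rectangle} is a box with two factors. An intersection of boxes is a box, so a partition into boxes can be restricted to any box without increasing its size. Empty parts are always discarded.

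The points of $\PP^n$ are the one-dimensional subspaces of $\FF_q^{n+1}$, and $[v]$ is the point represented by a vector $v\ne0$. A \emph{$d$-flat} is the set of points in a linear subspace of dimension $d+1$. The empty set is a flat of dimension $-1$. The \emph{span} of a set is the smallest flat containing it. A tuple of points is \emph{dependent} if vectors representing it are linearly dependent. We use three standard estimates.
\begin{itemize}
\item For $d\ge0$, a $d$-flat has $1+q+\dots+q^d$ points. This number lies between $q^d$ and $2q^d$.
\item A subflat of codimension $c$ contains at most a $q^{-c}$ fraction of the points of a flat.
\item The number of $(r-1)$-flats of $\PP^n$ is at most $q^{r(n+1-r)}\prod_{i\ge1}(1-q^{-i})^{-1}\le4q^{r(n+1-r)}$.
\end{itemize}

Let $L$ be a $(j-1)$-flat with $j\le n$. Taking the quotient by the corresponding linear subspace gives a surjection $\pi_L:\PP^n\setminus L\to\PP^{n-j}$ whose fibres have equal size. We extend $\pi_L$ to $\PP^n$ by sending all of $L$ to one arbitrary point. If $M$ is a $d$-flat of $\PP^{n-j}$, then
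\[
\widehat M:=L\cup\pi_L^{-1}(M)
\]
is a $(d+j)$-flat of $\PP^n$.

\section{The discrete partitioning problem for $k=3$}\label{sec:three}

The flag partition of $(\PP^n)^3$ has about $q^{3n-3}$ parts. The goal of this section is the following improvement.

\begin{theorem}\label{thm:three}
For $n\ge3$, the set $(\PP^n)^3$ has a partition into $O(q^{3n-3-1/21})$ thin boxes with $(q+1)$-structured factors.
\end{theorem}

We begin with a partition of the Boolean cube minus one vertex. A word $w\in\{0,1,*\}^r$ \emph{matches} $b\in\{0,1\}^r$ if $w_i=b_i$ whenever $w_i\ne*$. For odd $r$, let $\mathcal W_r$ be the set of words such that
\begin{equation}\label{eq:rule}
w_{i+1}=*\quad\Longleftrightarrow\quad w_i=1\qquad\text{for all $i$, with indices modulo $r$}.
\end{equation}
For example, $\mathcal W_1=\{0\}$ and $\mathcal W_3=\{000,\ 1{*}0,\ 01{*},\ {*}01\}$. For even $r\ge2$, let $\mathcal W_r$ consist of the word ${*}\cdots{*}0$ and the words $w1$ with $w\in\mathcal W_{r-1}$.

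\begin{lemma}\label{lem:words}
No word of $\mathcal W_r$ matches the all-ones vector. Every other $b\in\{0,1\}^r$ is matched by exactly one word of $\mathcal W_r$.
\end{lemma}

\begin{proof}
Let $r$ be odd. A word satisfying \eqref{eq:rule} has as many ones as stars. It therefore contains a zero, which gives the first assertion.

Now suppose that $b_i=0$. A word $w\in\mathcal W_r$ matching $b$ has $w_i\ne1$, and hence $w_{i+1}=b_{i+1}$. The letters $w_{i+2},\dots,w_{i+r}$ are then forced one after another: a letter is $*$ if the previous letter is $1$, and otherwise it equals the corresponding entry of $b$. This proves uniqueness. The word built in this way matches $b$ and has $w_i\in\{0,*\}$. So it satisfies \eqref{eq:rule} at the index $i$ as well, which proves existence.

The case of even $r$ follows by splitting according to the value of $b_r$.
\end{proof}

Let $G$ be a finite abelian group. Given $g_1,\dots,g_d\in G$, put $\phi(x)=\sum_jx_jg_j$ for $x\in\mathbb Z^d$. The sequence $g_1,\dots,g_d$ is called \emph{dissociated} if $\phi$ is injective on $Q:=\{0,1\}^d$.

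\begin{lemma}[shared rectangles]\label{lem:cube}
Let $g_1,\dots,g_d$ be dissociated. There is a family $\mathcal R$ of at most $7(2+\sqrt2)^d$ rectangles in $Q\times Q$ such that, for every $z\in G$, the set
\[
D_z=\{(x,y)\in Q\times Q:\ \phi(x)+\phi(y)\ne z\}
\]
is a disjoint union of members of $\mathcal R$.
\end{lemma}

The family of all singletons would have size $4^d$, and $2+\sqrt2<4$.

\begin{proof}
For $t\in\{0,1,2\}^d$ put
\[
T_t=\{j:t_j=1\},\qquad Q_t=\{x\in Q:t-x\in Q\}=\{x\in Q: x_j=t_j/2\text{ for all }j\notin T_t\}.
\]
Fix $z$. The sets $Q_t$ with $\phi(t)=z$ are pairwise disjoint. Indeed, if $x$ lies in two such sets $Q_t$ and $Q_{t'}$, then $t-x$ and $t'-x$ are elements of $Q$ with the same image under $\phi$, so $t=t'$. Moreover, each solution of $\phi(x)+\phi(y)=z$ lies in one of the squares $Q_t\times Q_t$ with $\phi(t)=z$, namely the one with $t=x+y$.

\emph{Outside the squares.} The complement of these squares lies in $D_z$. It is partitioned by the rectangles
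\[
Q_t\times(Q\setminus Q_t)\quad\text{for }\phi(t)=z,\qquad\text{and}\qquad\Bigl(Q\setminus\bigcup_{\phi(t)=z}Q_t\Bigr)\times Q.
\]
The last rectangle equals $Q\times Q$ for all but at most $3^d$ values of $z$. So at most $2\cdot3^d+1$ rectangles occur here as $z$ varies.

\emph{Inside a square.} Let $\phi(t)=z$ and $x,y\in Q_t$. The pair $(x,y)$ is a solution exactly when $y=t-x$, that is, when $x_j\oplus y_j=1$ for all $j\in T_t$. Here $\oplus$ is addition modulo $2$. If $T_t$ is empty, the square does not meet $D_z$. Otherwise list $T_t$ in increasing order and apply Lemma~\ref{lem:words} to the vector $(x_j\oplus y_j)_{j\in T_t}$. This partitions $D_z\cap(Q_t\times Q_t)$ into one class for each word of $\mathcal W_{|T_t|}$.

Extend such a word to $w\in\{0,1,*\}^d$ by placing zeros outside $T_t$. Split its class according to the values $a=(a_j)$ that $x$ takes at the positions with $w_j\ne*$. Since $x_j=y_j$ outside $T_t$, each piece is a rectangle
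\[
R(w,a)=\{(x,y)\in Q\times Q:\ x_j=a_j\text{ and }y_j=a_j\oplus w_j\text{ whenever }w_j\ne*\}.
\]
This rectangle depends only on $(w,a)$. It does not record which zeros of $w$ lie in $T_t$, and this is the source of the saving.

\emph{Counting.} There are $3^d$ pairs $(w,a)$ in which $w$ has no letter $1$. These include all pairs coming from the words ${*}\cdots{*}0$. Consider any other word $w$ that occurs, and let $i$ be its number of nonzero letters. The first $2\floor{i/2}$ of these letters alternate between $1$ and $*$, and if $i$ is odd the last one is $1$. So there are at most $2\binom di$ such words, each with $\floor{i/2}$ stars. They contribute at most
\[
\sum_{i=0}^d2\binom di2^{d-\floor{i/2}}\le2\sqrt2\cdot2^d\bigl(1+2^{-1/2}\bigr)^d=2\sqrt2\,(2+\sqrt2)^d
\]
rectangles. Altogether $|\mathcal R|\le3\cdot3^d+1+2\sqrt2\,(2+\sqrt2)^d\le7(2+\sqrt2)^d$.
\end{proof}

\begin{lemma}[the complement of an addition table]\label{lem:group}
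For every abelian group $G$ of order $g$, the set $\{(x,y,z)\in G^3:x+y\ne z\}$ has a partition into $O(g^{13/7})$ boxes.
\end{lemma}

\begin{proof}
Take a maximal dissociated sequence $g_1,\dots,g_d$. By maximality every element of $G$ is a difference of two elements of $\phi(Q)$. Hence $2^d\le g\le3^d$.

Put $s=\floor{2^{-d}g\ln g}+1$, so that $s\le2^{-d}g(1+\ln g)$. A given element is missed by $s$ independent random translates of $\phi(Q)$ with probability $(1-2^d/g)^s<1/g$. Therefore some $s$ translates cover $G$. We can thus partition $G$ into sets $Y_1,\dots,Y_s$ with $Y_i\subseteq c_i+\phi(Q)$ for suitable $c_i\in G$.

For each $z$, fix a partition $\mathcal R_z\subseteq\mathcal R$ of $D_z$ as in Lemma~\ref{lem:cube}. For $i,j\in[s]$ and $R=R_1\times R_2\in\mathcal R$, form the box
\[
\bigl(Y_i\cap(c_i+\phi(R_1))\bigr)\times\bigl(Y_j\cap(c_j+\phi(R_2))\bigr)\times\{z\in G:R\in\mathcal R_{z-c_i-c_j}\}.
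\]
For fixed $i$ and $j$ these boxes partition $\{(x,y,z)\in Y_i\times Y_j\times G:x+y\ne z\}$, as one sees by fixing $z$. The total number of boxes is at most
\[
7s^2(2+\sqrt2)^d\le7g^2(1+\ln g)^2\,\beta^{-d},\qquad\text{where }\beta=\frac4{2+\sqrt2}.
\]
Since $d\ge\log_3g$, we have $\beta^{-d}\le g^{-\log_3\beta}$. Finally $\beta^7=3.029\ldots>3$, so $\log_3\beta>1/7$. The strict inequality absorbs the logarithms.
\end{proof}

\begin{lemma}[non-collinear triples]\label{lem:plane}
The set of independent triples in $(\PP^2)^3$ has a partition into $O(q^{3-1/21})$ boxes with $(q+1)$-structured factors.
\end{lemma}

\begin{proof}
Fix a point $o=[w]$. A \emph{column} is a line through $o$ with $o$ removed. Let $m=\lceil q^{1/21}\rceil$, and group the $q+1$ columns into $O(q/m)$ \emph{bundles}, each a union of at most $m$ columns. The bundles and the set $\{o\}$ partition the plane. We call these sets \emph{classes}. There are three kinds of independent triples $(p_1,p_2,p_3)$.

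\begin{itemize}
\item The points $p_1$ and $p_2$ lie in different classes. Let $X$ be the class of $p_1$, and let $L$ be the line $p_1p_2$. The triples of this kind with given $X$ and $L$ form the box
\[
(L\cap X)\times(L\setminus X)\times(\PP^2\setminus L).
\]
There are $O(q^3/m)$ such boxes.

\item The points $p_1$ and $p_2$ lie in a class $X$, and $p_3\notin X$. Let $L$ be the line $p_2p_3$. The triples of this kind with given $X$ and $L$ form the box
\[
(X\setminus L)\times(L\cap X)\times(L\setminus X).
\]
Again there are $O(q^3/m)$ boxes.

\item All three points lie in one class, which must be a bundle. There are $O((q/m)m^3)=O(qm^2)$ choices for their three columns. Fix one choice. If the columns coincide, no triple is independent. If exactly two coincide, a triple is independent if and only if its two points in that column differ. Fixing one of these two points gives a partition into $q$ boxes. If the columns are distinct, we can choose a basis $a,b,w$ of $\FF_q^3$ in which they are
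\[
\{[a+xw]:x\in\FF_q\},\qquad\{[b+yw]:y\in\FF_q\},\qquad\{[a+b+zw]:z\in\FF_q\}.
\]
A triple is then independent if and only if $x+y\ne z$. Lemma~\ref{lem:group} gives a partition into $O(q^{13/7})$ boxes.
\end{itemize}
The total number of boxes is $O(q^3/m+m^2q^{20/7})=O(q^{3-1/21})$.

It remains to check the factors. Every subset of a line is $(q+1)$-structured, and so is $\PP^2\setminus L$. The only other factors are the sets $X\setminus L$ with $X$ a bundle. Such a set is obtained from the plane by removing $L$ and the at most $q$ lines through $o$ that miss $X$. If there is no such line, we remove $L$ and $\{o\}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:three})]
An independent triple of $\PP^n$ lies in a unique plane, and there are at most $4q^{3n-6}$ planes. Applying Lemma~\ref{lem:plane} in each plane partitions the independent triples into $O(q^{3n-3-1/21})$ thin boxes. The dependent triples are partitioned by the boxes
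\[
\{p\}\times\{p\}\times\{p\},\qquad\{p\}\times\{p\}\times(L\setminus\{p\}),\qquad\{p\}\times(L\setminus\{p\})\times L,
\]
where $p$ is a point and $L$ is a line through $p$. These boxes are thin, and their factors are almost-flats. There are $O(q^{2n-1})$ of them, and $2n-1\le3n-4$ for $n\ge3$.
\end{proof}

If $q$ is a prime or a power of $2$, then $(\FF_q,+)$ has a dissociated sequence of length $\floor{\log_2q}$. In that case the same proofs give $25/14$ in place of $13/7$, and $1/14$ in place of $1/21$.

\section{Small partitions for every $k$}\label{sec:small}

Labelled partitions can be composed by passing to a quotient. The exponents behave well under this operation, because
\begin{equation}\label{eq:additive}
e(n,k)=e(n,j)+e(n-j,k-j).
\end{equation}

\begin{lemma}[composition]\label{lem:compose}
Let $1\le j<k\le n$. Let $\mathcal A$ and $\mathcal B$ be labelled partitions of $(\PP^n)^j$ and $(\PP^{n-j})^{k-j}$, with errors $\eta$ and $\eta'$. Then $(\PP^n)^k$ has a labelled partition with at most $|\mathcal A||\mathcal B|$ parts and the following properties.
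\begin{enumerate}
\item[(a)] Its error is at most $\eta+\eta'+(k-j)/q$, and it is zero if $\eta=\eta'=0$.
\item[(b)] Suppose that $h\ge1$ and that all factors in $\mathcal A$ and $\mathcal B$ are $h$-structured. Then each part splits into at most $2^k$ boxes with $h$-structured factors.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\in\mathcal A$ with label $L$ and $B\in\mathcal B$ with label $M$, take the box
\[
A\times\pi_L^{-1}(B_1)\times\dots\times\pi_L^{-1}(B_{k-j})
\]
and label it by the $(k-1)$-flat $\widehat M$. These boxes partition $(\PP^n)^k$. A tuple in this box lies in $\widehat M^k$ provided that its first $j$ points lie in $L$ and the images of its other points lie in $M$. This settles the case $\eta=\eta'=0$.

In general, take a uniformly random tuple and condition on its first $j$ points. One of the other points lies in $L$ with probability at most $(k-j)/q$. Given that none does, their images under $\pi_L$ are independent and uniform. This proves (a).

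For (b), write $B_i=G\setminus(G_1\cup\dots\cup G_h)$. Then $\pi_L^{-1}(B_i)$ is either $\widehat G\setminus(\widehat G_1\cup\dots\cup\widehat G_h)$ or the disjoint union of this set and $L$.
\end{proof}

\begin{proof}[Proof (of the upper bound in Theorem~\ref{thm:main}, and of Theorem~\ref{thm:structured}(b))]
Compose $\floor{k/3}$ partitions from Theorem~\ref{thm:three}, in dimensions $n,n-3,\dots$, followed by at most two partitions into single points. In dimension $n'$ these have sizes $O(q^{e(n',3)-1/21})$ and at most $2q^{e(n',1)}$, respectively. By \eqref{eq:additive} and Lemma~\ref{lem:compose}(a), we obtain a partition into at most $C^kq^{e(n,k)-\floor{k/3}/21}$ thin boxes.

To keep the factors $(q+1)$-structured, apply Lemma~\ref{lem:compose}(b) after each composition. There are fewer than $k$ compositions, so the size grows by a factor of at most $2^{k^2}$.
\end{proof}

\begin{proof}[Proof (of the upper bound in Theorem~\ref{thm:error})]
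Fix an integer $s$ with $1\le s\le q$. We show by induction on $k$ that
\begin{equation}\label{eq:errorind}
N_{k^2/s}(n,k)\le2(5s)^{\floor{k/2}}q^{e(n,k)-\floor{k/2}}.
\end{equation}
For $k=1$, use single points. For $k=2$, split $\PP^n$ into $s$ classes, each of size at most $2|\PP^n|/s$. For every class $X$ and line $L$, take the box $(L\cap X)\times(L\setminus X)$ with label $L$. Add the boxes $X\times X$ with arbitrary labels. This partition has error at most $2/s$, and its size is at most $5sq^{2n-2}=5sq^{e(n,2)-1}$.

For $k\ge3$, compose this partition of $(\PP^n)^2$ with the one given by induction for $(n-2,k-2)$. The size is as in \eqref{eq:errorind}. The error is at most $2/s+(k-2)^2/s+(k-2)/q\le k^2/s$.

Now put $s=\lceil k^2/\eta\rceil$. If $s\le q$, the theorem follows from \eqref{eq:errorind}. If $s>q$, the flag partition suffices, since its size is at most $2^kq^{e(n,k)}\le2^ks^{k/2}q^{e(n,k)-\floor{k/2}}$.
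\end{proof}

\section{Lower bound for arbitrary partitions}\label{sec:lower}

For a tuple $p\in(\PP^n)^k$, let $\rho(p)$ be the rank of $k$ vectors representing it, and define
\[
W(p)=q^{k-\rho(p)}-1.
\]
This is the number of nonzero linear relations among those vectors. For a nonempty set $A$ of tuples, let $W(A)$ be the average of $W$ over $A$. Permuting the factors of a box does not change this average.

\begin{lemma}[relations are rare]\label{lem:rare}
Let $w>0$. Pairwise disjoint sets $A$ with $W(A)\ge w$ cover at most a $1/(wq)$ fraction of $(\PP^n)^k$.
\end{lemma}

\begin{proof}
Choose independent uniform nonzero vectors $v_1,\dots,v_k\in\FF_q^{n+1}$. Fix a nonzero $\lambda\in\FF_q^k$, say with $\lambda_i\ne0$. Once the other vectors are chosen, at most one value of $v_i$ satisfies $\sum_l\lambda_lv_l=0$. Hence the average of $W$ over all tuples is at most $(q^k-1)/(q^{n+1}-1)<1/q$. The lemma follows because $W\ge0$.
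\end{proof}

Now let $A=A_1\times\dots\times A_k$ be a nonempty thin box. Its points lie in a linear subspace $H$ of dimension $k$. For a linear functional $\xi\in H^*$ define
\[
f_i(\xi)=q\cdot\frac{|\{p\in A_i:\xi\text{ vanishes on }p\}|}{|A_i|}.
\]
Given a subspace $U\subseteq H^*$ and a real function $f$ on $H^*$, write
\[
\av f=\frac1{|U|}\sum_{\xi\in U\setminus\{0\}}f(\xi).
\]
This is integration against a measure of total mass $1-1/|U|$.

\begin{lemma}\label{lem:functionals}
For each $j\in[k]$ there is a subspace $U\subseteq H^*$ of dimension $j$ such that
\begin{enumerate}
\item[(a)] $W(A)\ge\av{f_1\cdots f_j}$;
\item[(b)] $\av{f_i}\ge1-q^{1-j}$ for all $i$;
\item[(c)] $\av{(f_i-1)^2}\le\sigma_i^2$ for all $i$, where $\sigma_i:=(q^{k+1-j}/|A_i|)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p_{j+1}\in A_{j+1},\dots,p_k\in A_k$ so that the average of $W$ over the first $j$ coordinates is at most $W(A)$. Let $U$ be a $j$-dimensional space of functionals on $H$ that vanish on these $k-j$ points.

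Since $\dim H=k$, the number $W(p)$ also counts the nonzero $\xi\in H^*$ that vanish on all of $p_1,\dots,p_k$. Choose $p_i\in A_i$ for $i\le j$, independently and uniformly. A given $\xi\in U$ vanishes on all $k$ points with probability $q^{-j}f_1(\xi)\cdots f_j(\xi)$. Summing over $U\setminus\{0\}$ gives (a).

On any point of $H$, at least $q^{j-1}-1$ nonzero elements of $U$ vanish. This gives (b).

For (c), let $\xi$ be uniform in all of $H^*$. The variables $q\cdot\mathbf 1[\xi\text{ vanishes on }p]-1$, for $p\in A_i$, have mean $0$ and variance $q-1$. They are pairwise independent, because distinct points are represented by linearly independent vectors. Their average is $f_i(\xi)-1$. Therefore
\[
\sum_{\xi\in H^*}(f_i(\xi)-1)^2=\frac{q^k(q-1)}{|A_i|}.
\]
Restricting the sum to $U\setminus\{0\}$ and dividing by $q^j$ gives (c).
\end{proof}

We will combine this lemma with the elementary inequality
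\begin{equation}\label{eq:product}
\prod_ia_i\ \ge\ \prod_i\min(a_i,1)\ \ge\ 1-\sum_i(1-a_i)^+\qquad(a_i\ge0).
\end{equation}
For a box with few relations, each $j$ then yields one constraint on the sizes of the factors. The next lemma multiplies these constraints together while losing only a constant per factor.

\begin{lemma}\label{lem:sequence}
Let $1\le u_1\le\dots\le u_k$ and $S_j=u_1+\dots+u_j$. Suppose that $S_{j-1}S_j\ge q^{j-2}$ for $2\le j\le k$. Then
\[
u_1\cdots u_k\ge23^{-k}q^{\floor{(k-1)^2/4}}.
\]
\end{lemma}

\begin{proof}
Put $r_j=S_{j-1}S_jq^{2-j}\ge1$. Let $J$ be the set of $j\in\{2,\dots,k\}$ with the same parity as $k$, and let $E=\prod_{j\in J}r_j$. We have $\sum_{j\in J}(j-2)=\floor{(k-1)^2/4}$ and $S_1\ge1$, so
\[
S_1\cdots S_k\ge E\,q^{\floor{(k-1)^2/4}}.
\]
Put $m_j=S_j/u_j\le j$. It suffices to prove that $m_1\cdots m_k\le23^kE$.

Consider a pair $(j,t)$, where $t$ is a positive integer and $m_j\ge2t+4$. Then $j\ge2t+4$, so exactly one $i\in\{j-t-1,j-t\}$ belongs to $J$. For this $i$ we have $S_{i-1}\ge S_j-(t+2)u_j\ge S_j/2$. Consequently
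\[
r_i\ge\tfrac14S_j^2q^{2-i}\ge\tfrac14r_jq^{j-i}\ge2^{t-2}.
\]
The map $(j,t)\mapsto(i,t)$ is at most two-to-one. Each $j$ occurs in at least $(m_j-6)/2$ pairs $(j,t)$, and each $i$ occurs in at most $2+\log_2r_i$ pairs $(i,t)$. Since $|J|\le k/2$, we get
\[
\sum_{j=1}^k\frac{m_j-6}2\le2\sum_{i\in J}(2+\log_2r_i)\le2k+2\log_2E.
\]
Thus $\sum_jm_j\le10k+4\log_2E$. Using $m\le4\cdot2^{m/4}$, we conclude that $\prod_jm_j\le4^k2^{5k/2}E\le23^kE$.
\end{proof}

\begin{lemma}[thin boxes with few relations are small]\label{lem:small}
If $A\subseteq(\PP^n)^k$ is a nonempty thin box with $W(A)<3/4$, then $|A|\le2^{16k}q^{\floor{k^2/2}}$.
\end{lemma}

\begin{proof}
Order the factors so that $|A_1|\ge\dots\ge|A_k|$, and put $u_i=9(q^{k-1}/|A_i|)^{1/2}$. These numbers are nondecreasing. They exceed $6$, because $|A_i|\le2q^{k-1}$.

We verify the hypothesis of Lemma~\ref{lem:sequence}. Suppose that $S_{j-1}S_j<q^{j-2}$ for some $j\ge2$. Then $q^{j-2}>36$, and in particular $q^{1-j}<1/8$. Apply Lemma~\ref{lem:functionals} with this $j$. Here $\sigma_i=u_iq^{1-j/2}/9$. Writing $\tau=\sigma_1+\dots+\sigma_{j-1}$, our assumption reads $\tau(\tau+\sigma_j)<1/81$. Hence $\tau<1/9$ and $\tau\sigma_j<1/81$.

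By Lemma~\ref{lem:functionals}(c) and the triangle inequality, $\av{f_j^2}^{1/2}\le1+\sigma_j$. Apply \eqref{eq:product} to $f_1,\dots,f_{j-1}$ and then use the Cauchy--Schwarz inequality. This gives
\[
W(A)\ge\av{f_j}-\sum_{i<j}\av{f_j\,|1-f_i|}\ge1-q^{1-j}-(1+\sigma_j)\tau>\frac78-\frac{10}{81}>\frac34,
\]
a contradiction.

Lemma~\ref{lem:sequence} therefore applies, and
\[
|A|=\frac{81^kq^{k(k-1)}}{(u_1\cdots u_k)^2}\le207^{2k}\,q^{k(k-1)-2\floor{(k-1)^2/4}}\le2^{16k}q^{\floor{k^2/2}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mass}
Suppose that pairwise disjoint thin boxes cover at least $3/4$ of $(\PP^n)^k$. Then those of size at most $2^{16k}q^{\floor{k^2/2}}$ cover at least $1/12$ of $(\PP^n)^k$.
\end{lemma}

\begin{proof}
The larger boxes have $W(A)\ge3/4$ by Lemma~\ref{lem:small}. By Lemma~\ref{lem:rare}, they cover a fraction of at most $4/(3q)\le2/3$.
\end{proof}

\begin{proof}[Proof (of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:error})]
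Take a labelled partition with error at most $1/4$, and apply Lemma~\ref{lem:mass} to the thin boxes $A\cap L_A^k$. There are at least $q^{kn}$ tuples in all. So the number of parts is at least
\[
\tfrac1{12}\,2^{-16k}\,q^{kn-\floor{k^2/2}}=\tfrac1{12}\,2^{-16k}\,q^{e(n,k)-\floor{k/2}}.\qedhere
\]
\end{proof}

\section{Lower bound for structured partitions}\label{sec:structured}

Lemma~\ref{lem:small} allows boxes that are larger than those of the flag partition by a factor of about $q^{\floor{k/2}}$. The simplest example is the product of two disjoint halves of a line. We now show that such examples disappear when every factor fills more than half of its span.

\begin{lemma}\label{lem:dense}
Let $0<\gamma\le1/2$ and $q\ge16/\gamma^2$. Let $A$ be a nonempty thin box in which each $A_i$ contains at least a $\frac12+\gamma$ fraction of its span. Let $d_i$ be the dimension of that span. If $\sum_id_i>\binom k2$, then $W(A)\ge\gamma$.
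\end{lemma}

\begin{proof}
Order the factors so that $k-1\ge d_1\ge\dots\ge d_k$. Let $j$ be the least index with $\sum_{l\le j}(d_l-(k-l))>0$. It exists by assumption, and $j\ge2$. By minimality, $\sum_{l=i}^j(d_l-(k-l))>0$ for every $i\le j$. Since $d_i$ is the largest of $d_i,\dots,d_j$, it exceeds the mean of $k-i,\dots,k-j$. As $d_i$ is an integer,
\begin{equation}\label{eq:dims}
d_i\ge k-j+1+\floor{(j-i)/2}\qquad(1\le i\le j).
\end{equation}
Apply Lemma~\ref{lem:functionals} with this $j$. By \eqref{eq:product},
\begin{equation}\label{eq:deficit}
W(A)\ge1-q^{-2}-\sum_{i\le j}\av{(1-f_i)^+}.
\end{equation}

First consider $i\le j-2$. From $|A_i|\ge q^{d_i}/2$ and \eqref{eq:dims} we get $\sigma_i^2\le2q^{-\floor{(j-i)/2}}$. Hence
\[
\sum_{i\le j-2}\av{(1-f_i)^+}\le\sum_{i\le j-2}\sigma_i\le2\sqrt2\sum_{l\ge1}q^{-l/2}=\frac{2\sqrt2}{\sqrt q-1}.
\]

Next let $i\in\{j-1,j\}$. Let $Y\subseteq H$ be the linear subspace corresponding to the span of $A_i$. By \eqref{eq:dims}, $|Y|\ge q^{k-j+2}$. Let $B$ consist of the vectors of $Y$ that do not represent a point of $A_i$, including $0$. Then $|B\setminus\{0\}|\le(\frac12-\gamma)|Y|$. Every $\xi$ vanishes on at least $|Y|/q$ vectors of $Y$, so
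\[
f_i(\xi)\ge\frac{q\,|(Y\setminus B)\cap\ker\xi|}{|Y|}\ge1-\frac{q\,|B\cap\ker\xi|}{|Y|}.
\]
Let $U^\perp\subseteq H$ be the common kernel of $U$, which has $q^{k-j}$ elements. A vector outside $U^\perp$ lies in the kernel of exactly a $1/q$ fraction of $U$. It follows that
\[
\av{(1-f_i)^+}\le\frac q{|Y|}\Bigl(\frac{|B\setminus U^\perp|}q+|U^\perp|\Bigr)\le\frac12-\gamma+\frac1q .
\]

Substitute these estimates into \eqref{eq:deficit}. Since $q\ge16/\gamma^2\ge64$, we obtain
\[
W(A)\ge2\gamma-\frac1{q^2}-\frac2q-\frac{2\sqrt2}{\sqrt q-1}\ge2\gamma-\frac4{\sqrt q}\ge\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:structured}(a))]
By Lemmas~\ref{lem:dense} and~\ref{lem:rare}, the parts with $\sum_id_i>\binom k2$ cover at most a $1/(\gamma q)$ fraction of the tuples. Any other part covers a fraction of at most $\prod_iq^{d_i-n}\le q^{-e(n,k)}$. This gives the bound.

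For the last assertion, suppose that $G\setminus(G_1\cup\dots\cup G_h)$ is nonempty. Then each $G\cap G_l$ is a proper subflat of $G$. So the set contains at least a $1-h/q$ fraction of $G$, and hence of its own span.
\end{proof}

\section{The depth of decision trees for DSPAN}\label{sec:dspan}

A query has $n+1$ possible answers, so counting leaves only gives a lower bound of order $n^2\log q/\log(n+1)$. To reach $qn^2$ we also use the fact that a hidden point rarely lies in a new hyperplane.

\begin{proof}[Proof (of Theorem~\ref{thm:dspan})]
Suppose that the algorithm makes at most $h$ queries, and let $\mu$ be the uniform measure on $(\PP^n)^n$. Fix the random choices so that the resulting deterministic algorithm is correct on a set of measure at least $3/4$.

Replace each query $x$ by the tests ``$v_1\in x$?'', ``$v_2\in x$?'', and so on, stopping at the first test that fails. Let $G_i$ be the intersection of the hyperplanes for which $v_i$ has passed a test so far, with $G_i=\PP^n$ at the start. Omit a test of $v_i$ if $G_i\subseteq x$, since its outcome is already known. We obtain a finite binary decision tree in which every path has at most $h$ failed tests.

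The inputs reaching a leaf $\ell$ form a box. Those on which the output is correct form a thin box $A^\ell$. Let $d(\ell)$ be the number of passed tests on the path to $\ell$. Each of them lowers the dimension of one $G_i$, so $\mu(A^\ell)\le q^{-d(\ell)}$.

Put $\theta=3/(2q)\le3/4$. Consider a random walk from the root that follows the ``pass'' edge with probability $\theta$ and the ``fail'' edge otherwise. It reaches $\ell$ with probability at least $\theta^{d(\ell)}(1-\theta)^h$. Therefore
\[
\sum_\ell\theta^{d(\ell)}\le(1-\theta)^{-h}\le\exp(2\theta h)=\exp(3h/q).
\]
Let $T>0$. If $\mu(A^\ell)\le q^{-T}$, then $\mu(A^\ell)\le(2\theta/3)^{\max(d(\ell),T)}\le(2/3)^T\theta^{d(\ell)}$. Summing over such leaves gives
\begin{equation}\label{eq:kraft}
\sum_{\ell:\ \mu(A^\ell)\le q^{-T}}\mu(A^\ell)\le(2/3)^T\exp(3h/q).
\end{equation}

If $n\ge64$, take $T=n^2/4$. A box of size at most $2^{16n}q^{n^2/2}$ has measure at most $q^{16n-n^2/2}\le q^{-T}$. By Lemma~\ref{lem:mass}, the left side of \eqref{eq:kraft} is at least $1/12$. Hence $3h/q\ge\frac14n^2\ln\frac32-\ln12$.

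If $n<64$, take $T=1$. Every thin box has measure at most $1/q$, so the left side of \eqref{eq:kraft} is at least $3/4$. Hence $3h/q\ge\ln\frac98$. In both cases $h\ge qn^2/C$.
\end{proof}

\end{document}
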